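\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A partially overdetermined problem in space forms]{A partially overdetermined problem in space forms without corner regularity and beyond the half ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

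\begin{abstract}
Guo and Xia characterized free boundary umbilical hypersurfaces in space forms by a partially overdetermined problem. They assumed that the solution lies in $W^{1,\infty}\cap W^{2,2}$ and, when the support is a geodesic sphere, that the domain lies on one side of a hyperplane through its centre. We first remove the regularity assumption. The domain may be any bounded connected open set, and nothing is assumed where the free boundary meets the support. The same holds for acute contact angles, and for obtuse angles if the contact line has zero area. We then treat spherical supports without the half ball assumption. A negative solution whose contact line is nonempty and has zero area is a standard one if and only if the domain is strictly polarized with respect to some hyperplane through the centre.
\end{abstract}

\maketitle

\section{Introduction}

Serrin \cite{Se} proved that balls are the only smooth bounded domains in $\mathbb R^n$ in which the solution of $\Delta u=1$, $u|_{\p\Om}=0$, has constant normal derivative. He used moving planes, and Weinberger \cite{We} found a second proof based on a $P$-function. Both methods extend to space forms \cite{Mo,KP,QX,CV}. The smoothness of the boundary was relaxed by Vogel \cite{Vo} and, more recently, by Figalli--Zhang \cite{FZ}.

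Guo--Xia \cite{GX1,GX2} introduced a version of this problem for domains resting on an umbilical hypersurface. Let $(M,g)$ be $\mathbb R^n$, $\mathbb H^n$ or $\mathbb S^n$, $n\ge2$, with curvature $K=0,-1,1$. Let $S\subset M$ be a complete connected umbilical hypersurface (a curve of constant curvature if $n=2$). Let $B$ be either component of $M\setminus S$, let $N$ be its outward unit normal, and let $\kappa\in\mathbb R$ be the principal curvature of $S$ with respect to $N$. For a nonempty bounded connected open set $\Om\subsetneq B$ put
\[
\Si=\p\Om\cap B,\qquad \Ga=\bar\Si\cap S,\qquad T=\p\Om\setminus\bar\Si .
\]
Then $\Si\neq\emptyset$, and $\Om$ coincides with $B$ near each point of $T$. We write $|\cdot|$ for the $(n-1)$-dimensional measure on $S$. We call $\Si$ smooth if $\Om$ is a smooth domain near each point of $\Si$. This says nothing about the behaviour of $\Si$ at $\Ga$.

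When $S$ is a geodesic sphere, a \emph{central hyperplane} is a complete totally geodesic hypersurface $\Pi$ through its centre. We denote the two components of $M\setminus\Pi$ by $H_+$ and $H_-$, and the reflection in $\Pi$ by $\sigma$.

For a constant $b$, consider the mixed boundary value problem (BVP)
\begin{equation}\label{bvp}
\begin{cases}
\Delta u+nKu=1&\text{in }\Om,\\
u=0&\text{on }\Si,\\
\p_Nu=\kappa u+b&\text{on }T.
\end{cases}
\end{equation}
The following result is due to Guo--Xia \cite{GX1,GX2} for $b=0$; see also \cite{MP}, and \cite{PT,CR} for cones. For general $b$ it is due to Jia--Lu--Xia--Zhang \cite{JLXZ1,JLXZ2} in $\mathbb R^n$ and to Xie \cite{Xie} in $\mathbb H^n$ and $\mathbb S^n$.

\begin{theorem}[\cite{GX1,GX2,JLXZ1,JLXZ2,Xie}]\label{known}
Assume that $\Si$ is smooth, with outward unit normal $\nu$, and meets $T$ along a smooth $(n-2)$-dimensional manifold $\Ga$. If $S$ is a geodesic sphere, assume $\Om\subset H_+$ for some central hyperplane. Let $u\le0$ be a weak solution of \eqref{bvp} such that $\p_\nu u$ equals a constant $c$ on $\Si$ and
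\begin{equation}\label{reg}
u\in W^{1,\infty}(\Om)\cap W^{2,2}(\Om).
\end{equation}
Then $\Si$ is umbilical with principal curvature $1/(nc)$, and it meets $S$ at the angle $\theta$ given by $\cos\theta=-b/c$.
\end{theorem}

Solutions of mixed problems are in general singular along $\Ga$, so \eqref{reg} does not follow from the linear theory. It is known to hold if the contact angle lies a priori in $(0,\pi/2]$ everywhere; see \cite[Remark 1.2]{JLXZ2}. In this paper we remove \eqref{reg}, together with the smoothness of $\Si$ and $\Ga$. We also replace the assumption $\Om\subset H_+$ by a condition which is necessary and sufficient.

Let $\lambda,b\in\mathbb R$ and $c>0$. We study functions $u\in C^\infty(\Om\cup T)$ satisfying
\begin{equation}\label{overd}
\begin{cases}
\Delta u+nKu=\lambda,\quad u<0&\text{in }\Om,\\
u(x)\to0,\quad|\n u(x)|\to c&\text{as }\Om\ni x\to p,\text{ for each }p\in\Si,\\
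\p_Nu=\kappa u+b&\text{on }T.
\end{cases}
\end{equation}
The conditions on $\Si$ are of the type used by Vogel, but the limits need not be uniform. No condition is imposed on $u$ at $\Ga$, not even boundedness. Since $\lambda$ and $b$ are arbitrary, positive solutions are covered by changing the sign of $u$.

We call $u$ a \emph{standard solution} if it is the restriction of a function $q\in C^\infty(M)$ with
\begin{equation}\label{quad}
\n^2q=\Big(\frac\lambda n-Kq\Big)g .
\end{equation}
In that case $\Om$ is a component of $B\cap\{q<0\}$, and $\Si$ is part of an umbilical hypersurface with principal curvature $\lambda/(nc)$. If $T\ne\emptyset$, the contact angle along $\Ga$ satisfies $\cos\theta=-b/c$; see Proposition \ref{standard}.

If $S$ is a geodesic sphere, we say that $\Om$ is \emph{strictly polarized} with respect to $H_+$ if
\begin{equation}\label{pol}
\sigma(\Om\cap H_-)\subsetneq\Om\cap H_+ .
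\end{equation}
Thus $\Om$ equals its polarization in the sense of \cite{BS}, but is not symmetric. The assumption in Theorem \ref{known} is the special case $\Om\cap H_-=\emptyset$. Our main result is as follows.

\begin{theorem}\label{main}
Let $u$ solve \eqref{overd}. If $b>0$, assume $|\Ga|=0$.
\begin{itemize}
\item[(i)] If $S$ is noncompact, or if $S$ is a geodesic sphere and $\Om\subset H_+$ for some central hyperplane, then $u$ is standard.
\item[(ii)] If $S$ is a geodesic sphere, and \eqref{pol} and $|\Ga\cap H_-|=0$ hold for some central hyperplane, then $u$ is standard.
\item[(iii)] Conversely, if $S$ is a geodesic sphere, $u$ is standard and $\Ga\neq\emptyset$, then $|\Ga|=0$ and \eqref{pol} holds for some central hyperplane.
\end{itemize}
\end{theorem}

For $b\le0$, part (i) allows $\Ga$ to have positive measure. In the setting of \cite{GX1,GX2} the sign of $u$ is automatic, and we obtain the theorem of Guo--Xia without \eqref{reg} and with no assumption on $\Ga$.

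\begin{corollary}\label{cor-weak}
Let $S$ and $\Om$ be as in Theorem \ref{main}\,(i), with $\Si$ smooth, and let $b\le0$. If a weak solution $u$ of \eqref{bvp} has constant normal derivative $c$ on $\Si$, then $c>0$ and $u$ is standard.
\end{corollary}

Condition \eqref{pol} does not restrict the size of $\Om$ or $T$. By (iii) it covers all capillary caps, including those which wet more than a hemisphere. It can also be derived from weaker assumptions on the position of $\p\Om$. The second one below is modelled on the condition of Ros--Souam \cite{RS} for capillary surfaces.

\begin{corollary}\label{cor-hemi}
Let $S$ be a geodesic sphere and let $u$ solve \eqref{overd}, with $|\Ga|=0$ if $b>0$. Then $u$ is standard if, for some central hyperplane, one of the following holds:
\begin{itemize}
\item[(a)] $\Si\subset H_+$ and $|\Ga|=0$;
\item[(b)] $\bar\Om\cap S$ lies in the closed hemisphere $S\cap\bar H_+$, $\Si$ is smooth, and, if $K=1$, $\bar\Om$ lies in some open hemisphere of $M$.
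\end{itemize}
\end{corollary}

\begin{remark}
The inclusion in \eqref{pol} has to be strict; see Appendix \ref{app}. Outside the setting of Corollary \ref{cor-weak} the sign of $u$ remains a hypothesis, as it is for $b>0$ in \cite{JLXZ1,JLXZ2,Xie}. We do not know whether it can be dropped there. Nor do we know whether the conditions of zero measure are needed where we impose them.
\end{remark}

Part (i) rests on the weighted integral identity of \cite{GX1,GX2}, in the form developed in \cite{MP,JLXZ2,Xie}, with the weight of Wang--Xia \cite{WX} for spherical supports. Our task is to control the contribution of $\Ga$. We first show that \eqref{overd} forces $u$ to be Lipschitz. Combining Harnack's inequality with a barrier is classical in free boundary theory \cite{AC}; for Lipschitz bounds of minimizers at a Neumann wall see \cite{Ra,FTV}. Here the barrier is placed in a ball which is moved so that it touches $\Si$ and never $\Ga$. A blow-up argument then shows that the contribution of $\Ga$ has a favourable sign when $b\le0$. In part (ii) the weight changes sign and the identity alone gives no information. We combine it with a new orthogonality relation between $u$ and $u\circ\sigma$, which turns it into a sum of two nonnegative terms.

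Section 2 collects the auxiliary functions and vector fields. Section 3 contains the estimates near $\Ga$. In Section 4 we prove Theorem \ref{main}\,(i) and Corollary \ref{cor-weak}. In Section 5 we prove the rest of Theorem \ref{main} and Corollary \ref{cor-hemi}.

\section{Auxiliary functions and vector fields in space forms}

\subsection{The weights}
Let $\cV$ be the space of functions on $M$ with $\n^2V=-KVg$. These are the affine functions if $K=0$, and the restrictions of linear functions to the standard quadric if $K=\pm1$. An element of $\cV$ is determined by its value and gradient at one point, and these can be prescribed freely. The solutions of \eqref{quad} form a translate of $\cV$, by $\lambda|x|^2/(2n)$ if $K=0$ and by $\lambda/(nK)$ otherwise.

For any function $f$ and any vector $e$ tangent to $S$, umbilicity gives
\begin{equation}\label{tang}
e(\p_Nf-\kappa f)=\n^2f(e,N).
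\end{equation}
So $\p_Nf-\kappa f$ is constant on $S$ if $f\in\cV$ or $f$ solves \eqref{quad}. In particular we can fix a solution $q$ of \eqref{quad} with
\begin{equation}\label{qb}
\p_Nq=\kappa q+b\quad\text{on }S.
\end{equation}

\begin{prop}\label{weight}
There is $V\in\cV$ with
\begin{equation}\label{Vb}
\p_NV=\kappa V\quad\text{on }S
\end{equation}
and the following property. If $S$ is noncompact, then $V>0$ on $M$. If $S$ is a geodesic sphere and $\Pi$ is a given central hyperplane, then $V\circ\sigma=-V$ and $H_+=\{V>0\}$.
\end{prop}

\begin{proof}
If $S$ is noncompact, then $\kappa^2+K\le0$. Take $V=1$ and $\n V=\kappa N$ at one point of $S$. Then \eqref{Vb} holds, and $|\n V|^2+KV^2$ is constant and equal to $\kappa^2+K$. At a zero of $V$ we would have $\n V=0$, hence $V\equiv0$. So $V>0$.

If $S$ is a geodesic sphere, let $V$ vanish at the centre, with gradient normal to $\Pi$ and pointing into $H_+$. Then $V$ is odd and positive exactly on $H_+$. The constant $\p_NV-\kappa V$ is odd too, so it is zero.
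\end{proof}

Define
\[
\cE(\zeta)=\int_B\big(|\n\zeta|^2-nK\zeta^2\big)\,dx-\kappa\int_S\zeta^2\,dA .
\]
Let $V\in\cV$ satisfy \eqref{Vb}, and let $\zeta$ be Lipschitz with compact support in $\bar B\cap\{V>0\}$. Integrating $V^2|\n(\zeta/V)|^2=|\n\zeta|^2-\ip{\n(\zeta^2/V)}{\n V}$ by parts gives Picone's identity
\begin{equation}\label{picone}
\cE(\zeta)=\int_{B\cap\{V>0\}}V^2|\n(\zeta/V)|^2\,dx .
\end{equation}

\subsection{A divergence-free tensor}
For a solution $u$ of \eqref{overd} set
\[
A=\n^2u+\Big(Ku-\frac\lambda n\Big)g,\qquad
P=|\n u|^2-\frac{2\lambda}nu+Ku^2,\qquad
\Theta=uA-\frac12(P-c^2)g .
\]
For $V\in\cV$ and a solution $w$ of $\Delta w+nKw=0$ set
\[
Y_w=V\n w-w\n V .
\]

\begin{prop}\label{alg}
The tensor $A$ is trace-free, $\dv\Theta=0$ in $\Om$, and $N$ is an eigenvector of $\Theta$ along $T$. Moreover $\dv Y_w=0$ and
\begin{equation}\label{divid}
\dv(\Theta Y_w)=uV\ip{A}{\n^2w+Kwg}.
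\end{equation}
If $V$ satisfies \eqref{Vb}, then $\Theta(Y_w,N)=0$ at the points of $T$ where $\p_Nw=\kappa w$.
\end{prop}

\begin{proof}
The equation says that $A$ is trace-free. The Ricci identity gives
\[
\dv A=\n\Delta u+(n-1)K\n u+K\n u=0.
\]
Also $\n P=2A\n u$. Hence $\dv\Theta=A\n u-\frac12\n P=0$. By \eqref{tang}, $N$ is an eigenvector of $A$ along $T$, and so of $\Theta$. The symmetric part of $\n Y_w$ is $V(\n^2w+Kwg)$, which is trace-free. This proves $\dv Y_w=0$ and \eqref{divid}. Under the last assumptions $\ip{Y_w}{N}=0$, whence $\Theta(Y_w,N)=0$.
\end{proof}

\begin{prop}\label{standard}
If $A=0$ on a nonempty open subset of $\Om$, then $u$ is standard. For a standard solution, $\Om$, $\Si$ and $\theta$ are as described after \eqref{quad}.
\end{prop}

\begin{proof}
Since $u$ is real analytic and $\Om$ is connected, $A\equiv0$. Let $\hat q$ be the solution of \eqref{quad} which agrees with $u$ to first order at one point. Along unit speed geodesics $u-\hat q$ solves $f''=-Kf$, so $u=\hat q$ in $\Om$.

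The function $P$ formed with $\hat q$ is constant on $M$, and the conditions on $\Si$ show that it equals $c^2$. So $|\n\hat q|=c$ on $\{\hat q=0\}$. By \eqref{quad} this level set is umbilical, with principal curvature $\lambda/(nc)$ for $\nu=\n\hat q/c$. As $\hat q=0$ on $\Si$, the set $\Om$ is open and closed in $B\cap\{\hat q<0\}$. If $T\neq\emptyset$, then $\hat q$ satisfies \eqref{qb}, and $\cos\theta=-\ip\nu N=-b/c$ on $\Ga$.
\end{proof}

\section{Estimates near the contact line}

Let $u$ solve \eqref{overd}. We put $U=-u$ in $\Om\cup T$ and $U=0$ on the rest of $\bar B$. Let $s=\dist(\cdot,S)$, and extend $N$ as $-\n s$ to a collar of $S$ in $\bar B$. Constants $C$ may depend on $\Om$, $u$ and the data.

\begin{prop}\label{lip}
With $d(x)=\dist(x,\Si)$ we have
\[
U\le Cd,\qquad|\n u|\le C,\qquad|\n^2u|\le C/d\qquad\text{in }\Om.
\]
In particular $U$ is Lipschitz on $\bar B$, and $\Theta$ is bounded.
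\end{prop}

\begin{proof}
For $d_0>0$ the set $\bar\Om\cap\{d\ge d_0\}$ is a compact subset of $\Om\cup T$. So we need only consider points $x\in\Om$ with $d(x)$ small. Cover $\bar\Om$ by finitely many charts in which $B$ is given by $x_n>0$, using Fermi coordinates with $x_n=s$ near $S$. We work in one chart, write $D_r(z)$ for coordinate balls, and let $d$ be the coordinate distance from $x$ to $\Si$. It is comparable with $d(x)$.

The set $D_d(x)\cap\{x_n>0\}$ lies in $\Om$, and $D_d(x)\cap\{x_n=0\}$ lies in $T$. We have
\begin{equation}\label{harnack}
\sup_{D_{d/2}(x)\cap B}U\le C\Big(\inf_{D_{d/2}(x)\cap B}U+d\Big).
\end{equation}
If $D_d(x)$ does not meet $S$, this is the interior Harnack inequality \cite[Theorems 8.17 and 8.18]{GT}. Otherwise $e^{\kappa x_n}U-bx_n+2|b|d$ is nonnegative in $D_d(x)\cap B$ and has zero normal derivative on $S$. Its even reflection solves a uniformly elliptic equation with Lipschitz leading coefficients, bounded lower order coefficients and bounded right-hand side. The same inequality applies to it.

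Put $r=d/8$ and choose $p\in\Si$ with $|p-x|<2d$. Move a point $z$ along the segment from $x+2re_n$ to $p+re_n$, which has length at most $17r$. Throughout the motion $z_n>r$, so $\bar D_r(z)\subset B$. At the start $\bar D_r(z)\subset D_{d/2}(x)\cap B\subset\Om$, and at the end $p\in\bar D_r(z)$. Stop at the first $z$ for which $\bar D_r(z)$ meets $\p\Om$, say at $p'$. Then $D_r(z)\subset\Om$ and $p'\in\Si$. Let $m=\min_{\bar D_{r/2}(z)}U$. By \eqref{harnack} and a Harnack chain of bounded length along the segment,
\begin{equation}\label{chain}
\sup_{D_{d/2}(x)\cap B}U\le C(m+r).
\end{equation}

On the annulus $D_r(z)\setminus\bar D_{r/2}(z)$ let
\[
\psi(y)=\frac{e^{-\gamma|y-z|^2/r^2}-e^{-\gamma}}{e^{-\gamma/4}-e^{-\gamma}} .
\]
For a fixed large $\gamma$ and all small $r$ we have $(\Delta+nK)\psi\ge C^{-1}r^{-2}$, and the maximum principle holds for $\Delta+nK$ on the annulus. Hence either $m\le C|\lambda|r^2$, or $U\ge m\psi$ there. In the second case $U$ grows at least at the rate $C^{-1}m/r$ along the radius issuing from $p'$. Since $U(p')=0$ and $|\n U|\to c$ at $p'$, this gives $m\le Cr$. In both cases \eqref{chain} yields $U\le Cd$ on $D_{d/2}(x)\cap B$.

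The rescaled Schauder estimates, in the interior and for the Robin condition \cite[Sections 6.1 and 6.7]{GT}, now give $|\n u(x)|+d|\n^2u(x)|\le C$. Finally, $U$ is continuous on $\bar B$ and has bounded gradient where it is positive, so it is Lipschitz.
\end{proof}

We shall use two cut-off functions,
\[
\chi_\delta=\min\{1,(s/\delta-1)^+\},\qquad\eta_\ep=\min\{1,(U/\ep-1)^+\}.
\]
Their product is Lipschitz with compact support in $\Om$, and $\int_\Om|\n\chi_\delta|\,dx\le C$ for small $\delta$.

\begin{prop}\label{finite}
The following hold.
\begin{itemize}
\item[(i)] $\int_\Om\chi_\delta|\n\eta_\ep||\n U|\,dx\le C$, with $C$ independent of $\ep$ and $\delta$.
\item[(ii)] The distribution $\mu=\Delta U+nKU+\lambda\mathbf 1_\Om$ is a finite nonnegative measure in $B$.
\item[(iii)] $\int_\Om U|A|^2dx<\infty$.
\item[(iv)] For fixed $\delta$, $\int_\Om\chi_\delta|\Theta||\n\eta_\ep|\,dx\to0$ as $\ep\to0$.
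\end{itemize}
\end{prop}

\begin{proof}
For a Lipschitz function $\varphi$ vanishing near $S$, test the equation with $\varphi\eta_\ep$:
\[
\int_\Om\varphi|\n\eta_\ep||\n U|\,dx=\int_\Om\eta_\ep\big(\varphi(nKU+\lambda)-\ip{\n\varphi}{\n U}\big)dx .
\]
The choice $\varphi=\chi_\delta$ gives (i). Letting $\ep\to0$ shows that $\mu$ is the limit in $B$ of the nonnegative measures $|\n\eta_\ep||\n U|\,dx$. Together with (i) this gives (ii).

By Proposition \ref{alg},
\[
U|A|^2=-\dv(\Theta\n u)-\tfrac12(P-c^2)\Delta u .
\]
Integrate against $\chi_\delta\eta_\ep$. Since $\Theta$, $\n u$, $P$ and $\Delta u$ are bounded, (i) gives $\int\chi_\delta\eta_\ep U|A|^2dx\le C$. Monotone convergence proves (iii).

For (iv) let $E_\ep=\{s\ge\delta,\ \ep<U<2\ep\}$. A sequence of points of $E_\ep$ with $\ep\to0$ can accumulate only on $\Si$. Hence $|\n u|\to c$ and $P\to c^2$ uniformly on $E_\ep$. By (i), $\int\chi_\delta|\n\eta_\ep|\,dx$ stays bounded, so $\int\chi_\delta|P-c^2||\n\eta_\ep|\,dx\to0$. Moreover $U|\n\eta_\ep|\le2|\n U|$, and therefore
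\[
\int_\Om\chi_\delta U|A||\n\eta_\ep|\,dx\le\Big(\int_{E_\ep}U|A|^2dx\Big)^{1/2}\Big(2\int_\Om\chi_\delta|\n\eta_\ep||\n U|\,dx\Big)^{1/2}.
\]
The right-hand side tends to zero by (i) and (iii).
\end{proof}

The next proposition is needed only when $|\Ga|>0$. Given $p\in\Ga$, take Fermi coordinates $(x',x_n)$, $x_n=s$, centred and orthonormal at $p$. Put $U_\delta(\xi)=U(\delta\xi)/\delta$. Let $W_\delta(p)$ be the set of points of $B$ with $\delta<s<2\delta$ whose nearest point on $S$ is within distance $\delta$ of $p$.

\begin{prop}\label{blow}
For almost every $p\in\Ga$,
\begin{equation}\label{UA}
\delta^{-n}\int_{\Om\cap W_\delta(p)}U^2|A|^2dx\to0\qquad\text{as }\delta\to0.
\end{equation}
Moreover, for every sequence $\delta\to0$ there are a subsequence and a number $a\in[0,c]$ such that $\n U_\delta\to ae_n$ in $L^2_{\rm loc}(\{\xi_n>0\})$.
\end{prop}

\begin{proof}
The measure $\mu'=\mu+\mathbf 1_\Om U|A|^2dx$ is finite and concentrated on $B$. By the density theorem \cite[Theorem 2.56]{AFP}, a finite measure which vanishes on $S$ has zero $(n-1)$-dimensional density at almost every point of $S$. Let $p$ be such a point which is also a Lebesgue density point of $\Ga$ in $S$. Since $U\le C\delta$ on $W_\delta(p)$, we get \eqref{UA}.

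The functions $U_\delta$ are uniformly Lipschitz and vanish at $0$. Along a subsequence they converge locally uniformly on $\{\xi_n\ge0\}$ to a Lipschitz function $U_0\ge0$. Since $U=0$ on $\Ga$ and $p$ is a density point, $U_0=0$ on $\{\xi_n=0\}$. Let $\Delta_\delta$ be the Laplacian of the rescaled metric. By the choice of $p$, the measures $\Delta_\delta U_\delta$ tend to zero in mass on compact subsets of $\{\xi_n>0\}$. So $U_0$ is harmonic there. Odd reflection and Liouville's theorem give $U_0=a\xi_n$ with $a\ge0$. Testing $\Delta_\delta U_\delta$ with $\varphi(U_\delta-U_0)$, where $\varphi$ is a cut-off function, shows that the gradients converge in $L^2_{\rm loc}$.

Suppose $a>c$. Choose $\alpha>c$ and $\beta>0$ with $\alpha(1+n\beta)<a$. On the cylinder $Z=\{|\xi'|\le1,\ 0\le\xi_n\le1\}$ let
\[
\psi(\xi)=\alpha\big(\xi_n-\beta|\xi'|^2+n\beta\xi_n^2\big).
\]
Its Euclidean Laplacian is $2\alpha\beta$, and $\p_n\psi\ge\alpha$. Also $\psi<a\xi_n$ on the top and on the lateral boundary of $Z$.

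Because $p\in\bar\Si$, there are points of $\Si$ whose rescaled coordinates $z_\delta$ tend to $0$. Note that $(z_\delta)_n>0$. The function $\phi=\psi-U_\delta(z_\delta+\cdot)$ vanishes at $0$ and is negative on the rest of the bottom of $Z$. For small $\delta$ it is also negative on the top and on the lateral boundary. So its maximum over $Z$ is attained at a point $\xi$ which is either $0$ or interior.

Let $y=\delta(z_\delta+\xi)\in B$. If $y\in\Om$, then $\xi$ is interior and $\Delta_\delta\phi(\xi)=2\alpha\beta+o(1)>0$, which is impossible at a maximum. Hence $U(y)=0$. Maximality now gives $U(y+te_n)\ge\alpha t$ for small $t>0$. Thus $y\in\Si$, and $|\n U|\ge\alpha>c$ at points of $\Om$ arbitrarily close to $y$. This contradicts \eqref{overd}.
\end{proof}

\section{Partially overdetermined BVP in space forms}

We first record a formula for integration by parts.

\begin{prop}\label{parts}
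Let $Y$ be a bounded, locally Lipschitz vector field on $\Om$ with $\dv(\Theta Y)\in L^1(\Om)$. Put $f=\mathbf 1_\Om\Theta(Y,N)$ near $S$, and $f^-=\max\{-f,0\}$. If
\begin{equation}\label{mean}
\delta^{-n}\int_{W_\delta(p)}f^-dx\to0\qquad\text{for almost every }p\in S,
\end{equation}
then $\int_\Om\dv(\Theta Y)\,dx\ge0$. If $f$ has limit zero at almost every point of $S$, then $\int_\Om\dv(\Theta Y)\,dx=0$.
\end{prop}

\begin{proof}
The integral of $\dv(\chi_\delta\eta_\ep\Theta Y)$ is zero. Let $\ep\to0$ and use Proposition \ref{finite}\,(iv) to obtain
\[
\int_\Om\chi_\delta\dv(\Theta Y)\,dx=\frac1\delta\int_{\{\delta<s<2\delta\}}f\,dx .
\]
By Fubini's theorem,
\[
\frac1\delta\int_{\{\delta<s<2\delta\}}f^-dx\le C\int_S\Big(\delta^{-n}\int_{W_\delta(p)}f^-dx\Big)dA(p).
\]
Since $f$ is bounded and has bounded support, the right-hand side tends to zero by \eqref{mean} and dominated convergence. This proves the first statement. For the second, apply the first to $Y$ and $-Y$.
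\end{proof}

\begin{prop}\label{identity}
Let $V\in\cV$, and assume that $V$ satisfies \eqref{Vb}. If $|\Ga|=0$, or if $b\le0$ and $V\ge0$ almost everywhere on $\Ga$, then
\begin{equation}\label{key}
\int_\Om UV|A|^2dx\le0 .
\end{equation}
If $|\Ga|=0$ and $T=\emptyset$, then \eqref{key} holds for every $V\in\cV$.
\end{prop}

\begin{proof}
Let $h=u-q$, with $q$ as in \eqref{qb}. Then $\Delta h+nKh=0$, $\n^2h+Khg=A$, and $\p_Nh=\kappa h$ on $T$. The field $Y_h$ is bounded by Proposition \ref{lip}. By \eqref{divid} and Proposition \ref{finite}\,(iii),
\[
\dv(\Theta Y_h)=-UV|A|^2\in L^1(\Om).
\]
It remains to verify \eqref{mean} for $f=\mathbf 1_\Om\Theta(Y_h,N)$. Near a point of $S\setminus\bar\Om$ we have $f=0$. At points of $T$ we have $f\to0$ by Proposition \ref{alg}. This settles the cases with $|\Ga|=0$, and \eqref{Vb} has been used only on $T$.

In the remaining case let $p\in\Ga$ be as in Proposition \ref{blow}, with $V(p)\ge0$. On $\Om\cap W_\delta(p)$ we have $u=O(\delta)$ and $\p_Nu=\p_sU$. By \eqref{qb} and \eqref{Vb}, also $V\p_Nq-q\p_NV=bV(p)+O(\delta)$. Therefore
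\[
f=\tfrac12V(p)\big(c^2-|\n U|^2\big)(\p_sU-b)+O(U|A|)+O(\delta)\qquad\text{on }\Om\cap W_\delta(p).
\]
Along a subsequence given by Proposition \ref{blow}, it follows that
\[
\delta^{-n}\int_{W_\delta(p)}\Big|f-\tfrac12V(p)(c^2-a^2)(a-b)\mathbf 1_\Om\Big|\,dx\to0 .
\]
The constant $V(p)(c^2-a^2)(a-b)$ is nonnegative, because $b\le0\le a\le c$. Every sequence $\delta\to0$ has such a subsequence, so \eqref{mean} holds at $p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}\,(i)]
The weight $V$ of Proposition \ref{weight} is positive in $\Om$ and nonnegative on $\Ga$. So \eqref{key} gives $A\equiv0$, and Proposition \ref{standard} applies.
\end{proof}

For Corollary \ref{cor-weak} we specify the meaning of a weak solution. Let $W_0^{1,2}(\Om,\Si)$ be the closure in $W^{1,2}(B)$ of the Lipschitz functions with compact support in $\Om\cup T$. For the domains of Theorem \ref{known}, $\Ga$ has zero capacity, and this is the usual space of $W^{1,2}$ functions vanishing on $\Si$. A weak solution of \eqref{bvp} is an element $u$ of this space such that
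\[
\int_\Om\big(\ip{\n u}{\n v}-nKuv+v\big)dx=\int_T(\kappa u+b)v\,dA\qquad\text{for all }v\in W_0^{1,2}(\Om,\Si).
\]

\begin{proof}[\bf Proof of Corollary \ref{cor-weak}]
The sign is obtained as in \cite[Proposition 3.4]{GX2}. The weight $V$ is positive on $\Om\cup T$, so $\cE\ge0$ on $W_0^{1,2}(\Om,\Si)$ by \eqref{picone} and density. Taking $v=u^+$ gives
\[
0\le\cE(u^+)=-\int_\Om u^+dx+b\int_Tu^+dA .
\]
Hence $u\le0$. By elliptic regularity $u\in C^\infty(\Om\cup\Si\cup T)$. An interior zero would be a maximum with $\Delta u=1$, so $u<0$ in $\Om$. Hopf's lemma gives $c>0$. Thus $u$ solves \eqref{overd} with $\lambda=1$, and Theorem \ref{main}\,(i) applies.
\end{proof}

\section{Polarized domains and the hemisphere condition}

In this section $S$ is a geodesic sphere, $\Pi$ is a central hyperplane, and $V$ is the odd weight of Proposition \ref{weight}. We write
\[
\Om_\pm=\Om\cap H_\pm,\qquad\tilde U=U\circ\sigma,\qquad\tilde A=\sigma^*A .
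\]
Note that \eqref{pol} implies $\sigma(T\cap H_-)\subset T$.

\begin{prop}\label{compare}
If \eqref{pol} holds, then $U\ge\tilde U$ in $B\cap H_+$. The inequality is strict on a nonempty open subset of $\Om_+$.
\end{prop}

\begin{proof}
Let $v=(\tilde U-U)^+$ in $\bar B\cap H_+$ and $v=0$ elsewhere in $\bar B$. This function is Lipschitz. The support of $v_\ep=(v-\ep)^+$ is a compact subset of $\sigma((\Om\cup T)\cap H_-)\subset\Om\cup T$. There $\tilde U-U$ is smooth and solves the homogeneous equation with the homogeneous Robin condition. Testing with $v_\ep$ and letting $\ep\to0$ gives $\cE(v)=0$. Since $\cE(v_\ep)\to\cE(v)$, identity \eqref{picone} and Fatou's lemma show that $v/V$ is constant on the connected set $B\cap H_+$.

If this constant were positive, then $\tilde U>0$ on all of $B\cap H_+$. This means $\sigma\Om_-=B\cap H_+$, contrary to \eqref{pol}. So $v=0$. Finally, at a point of $\Om_+\setminus\sigma\Om_-$ we have $U>0=\tilde U$, and $U>\tilde U$ nearby by continuity.
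\end{proof}

\begin{prop}\label{reflect}
If \eqref{pol} holds and $|\Ga\cap H_-|=0$, then
\begin{equation}\label{sum}
\int_\Om UV|A|^2dx=\int_{\Om_+}(U-\tilde U)V|A|^2dx+\int_{\Om_-}U|V||\tilde A-A|^2dx .
\end{equation}
\end{prop}

\begin{proof}
The function $w=u\circ\sigma-u$ is smooth on $\Om\cap\sigma\Om$, which contains $\Om_-\cup(\Om\cap\Pi)$. It satisfies
\[
\Delta w+nKw=0,\qquad\n^2w+Kwg=\tilde A-A,\qquad\p_Nw=\kappa w\ \text{ on }T\cap H_- .
\]
Both $w$ and $V$ vanish on $\Om\cap\Pi$, so the whole vector $Y_w$ vanishes there. Hence the field $Y$ equal to $Y_w$ in $\Om_-$ and to zero in $\Om\setminus\Om_-$ is locally Lipschitz in $\Om$. It is bounded by Proposition \ref{lip}.

Since $\tilde U=0$ on $\Om_+\setminus\sigma\Om_-$, a change of variables gives
\begin{equation}\label{change}
\int_{\Om_-}U|V||\tilde A|^2dx=\int_{\Om_+}\tilde UV|A|^2dx .
\end{equation}
This is finite by Propositions \ref{compare} and \ref{finite}\,(iii). By \eqref{divid} and the Cauchy--Schwarz inequality, $\dv(\Theta Y)\in L^1(\Om)$.

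The function $\mathbf 1_\Om\Theta(Y,N)$ has limit zero at every point of $S$ outside the null set $(S\cap\Pi)\cup(\Ga\cap H_-)$. Proposition \ref{parts} therefore yields the orthogonality relation
\[
\int_{\Om_-}U|V|\ip{A}{\tilde A-A}\,dx=0 .
\]
Together with \eqref{change} it gives
\[
\int_{\Om_-}U|V||A|^2dx=\int_{\Om_+}\tilde UV|A|^2dx-\int_{\Om_-}U|V||\tilde A-A|^2dx .
\]
Subtracting this from $\int_{\Om_+}UV|A|^2dx$ proves \eqref{sum}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}\,(ii) and (iii)]
Under the assumptions of (ii), Proposition \ref{identity} applies, so the left-hand side of \eqref{sum} is nonpositive. By Proposition \ref{compare} both terms on the right are nonnegative, and hence zero. Thus $A=0$ on the open subset of $\Om_+$ where $U>\tilde U$. By Proposition \ref{standard}, $u$ is standard.

For (iii), extend $u$ to a solution $\hat q$ of \eqref{quad}, and let $o$ be the centre of $S$. Write $\hat q=q_0+\ell$, where $q_0$ is the solution of \eqref{quad} with $q_0(o)=\hat q(o)$ and $\n q_0(o)=0$. Then $q_0$ is radial, and $\ell\in\cV$ vanishes at $o$. If $\ell\equiv0$, then $\hat q$ is a strictly monotone function of the distance from $o$. As it vanishes on $\Ga\neq\emptyset$, its zero set is $S$, contrary to $\Si\ne\emptyset$. So $\ell\not\equiv0$. Then $\hat q|_S$ is a nonconstant analytic function, and $|\Ga|=0$.

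Take $\Pi=\{\ell=0\}$ and $H_+=\{\ell<0\}$. A point $x\in\Om_-$ is joined to $\sigma x$ by an arc, on a sphere centred at $o$, along which $\ell$ decreases. This arc stays in $B\cap\{\hat q<0\}$, so $\sigma x\in\Om$. If $\Om$ were symmetric, then $\hat q=\hat q\circ\sigma=0$ on $\Si$, so $\Si\subset\Pi$. Then $\Om$ would lie on both sides of $\Si$, which is impossible because $\hat q$ changes sign across $\Si$. This proves \eqref{pol}.
\end{proof}

For Corollary \ref{cor-hemi}\,(b) we use the moving plane method of \cite{Se,Mo,KP}, but only away from $S$. We need the following case of Serrin's corner lemma \cite[Lemma 2]{Se}. In coordinates $(t,y)$, let $L$ be an elliptic operator with smooth coefficients, no zeroth order term and no mixed derivatives $\p_t\p_{y_i}$. Let $D$ be a component of the part $\{t<\tau\}$ of a smooth domain, and let $p\in\p D\cap\{t=\tau\}$ be a point at which $\p_t$ is tangent to the boundary of that domain. If $w\in C^2(\bar D)$, $w\ge0$, $Lw=0$, and $w$ and its first and second derivatives vanish at $p$, then $w\equiv0$.

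\begin{proof}[\bf Proof of Corollary \ref{cor-hemi}]
(a) The connected set $B\cap\bar H_-$ does not meet $\p\Om$. If it is disjoint from $\Om$, Theorem \ref{main}\,(i) applies. Otherwise it lies in $\Om$. Since $\Si$ is not symmetric, $\Om$ is then strictly polarized with respect to $H_-$, and Theorem \ref{main}\,(ii) applies.

(b) There is $V_0\in\cV$ which is positive on $\bar\Om$. If $\bar\Om\cap S\subset\Pi$, then $T=\emptyset$ and $|\Ga|=0$, and Proposition \ref{identity} with the weight $V_0$ gives $A\equiv0$. So assume that $\bar\Om\cap S$ meets $H_+$. Then $\Om$ is not symmetric, and $\Ga\cap H_-=\emptyset$. By Theorem \ref{main}\,(ii) it suffices to prove $\sigma\Om_-\subset\Om$. We may assume $\Om_-\neq\emptyset$.

Choose coordinates $(t,y)$ with $g=\rho(y)^2dt^2+g_\Pi$ as follows. If $K\le0$, let $t$ be the parameter of the translations along a geodesic normal to $\Pi$, with $H_\pm=\{\pm t>0\}$. If $K=1$, then $V$ and $V_0$ are independent, and we let $t$ be the angle of rotation about $\{V=V_0=0\}$. We normalize it so that $H_\pm=\{0<\pm t<\pi\}$ and $\{V_0>0\}=\{t_0<t<t_0+\pi\}$ with $-\pi<t_0<0$. In all cases $\sigma_\tau(t,y)=(2\tau-t,y)$ is an isometry and $\sigma_0=\sigma$. Put $\Om_\tau=\Om\cap\{t<\tau\}$, so that $\Om_0=\Om_-$. For $\tau<0$ the compact set $\bar\Om\cap\{t\le\tau\}$ is disjoint from $S$.

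Increase $\tau$ from $\min_{\bar\Om}t$. The inclusion $\sigma_\tau\Om_\tau\subset\Om$ persists up to $\tau=0$, in which case we are done, or up to a first value $\tau<0$ at which one of the following occurs:
\begin{itemize}
\item[(1)] $\sigma_\tau p\in\p\Om$ for some $p\in\Si\cap\{t<\tau\}$;
\item[(2)] $\p_t$ is tangent to $\Si$ at some $p\in\Si\cap\{t=\tau\}$.
\end{itemize}
Suppose there is such a value $\tau$. Then $\ip\nu{\p_t}<0$ on $\Si\cap\{t<\tau\}$ and $\ip\nu{\p_t}\le0$ on $\Si\cap\{t=\tau\}$. Also $[t,2\tau-t]\times\{y\}\subset\bar\Om$ whenever $(t,y)\in\overline{\Om_\tau}$.

We claim that
\begin{equation}\label{away}
\sigma_\tau\overline{\Om_\tau}\cap S=\emptyset .
\end{equation}
Let $x=(t_1,y)$ belong to this set. Then $t_1\ge0$, and the segment from $\sigma_\tau x$ to $x$ contains $\sigma x=(-t_1,y)$. So $\sigma x\in\bar\Om\cap S$, which forces $t_1=0$. Thus $\p_t$ is tangent to $S$ at $x$. On the other hand $\sigma_\tau x\in\Si\cap\{t<\tau\}$, so near $x$ the boundary of $\sigma_\tau\Om_\tau$ is smooth and transversal to $\p_t$. It is tangent to $S$ at $x$, because $\sigma_\tau\Om_\tau\subset B$. This contradiction proves \eqref{away}.

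By elliptic regularity $u$ is smooth up to $\Si$. By \eqref{away}, $w=U\circ\sigma_\tau-U$ is therefore smooth on $\overline{\Om_\tau}$. It is nonnegative on $\p\Om_\tau$ and satisfies $\dv(V_0^2\n(w/V_0))=0$. Hence $w\ge0$.

In case (1), $w$ and $\n w$ vanish at $p$. In case (2), let $e=\p_t/|\p_t|$. As $w$ is odd under $\sigma_\tau$, its derivatives up to second order at $p$ are determined by $\p_eU$ and by $\n^2U(e,\xi)$ for $\xi\perp e$. We have $\p_eU(p)=0$. Next, $\n^2U(e,\nu)=0$ at $p$, because $|\n U|$ is constant on $\Si$. Finally, $\p_eU=-c\ip\nu e\ge0$ on $\Si\cap\{t=\tau\}$, with a minimum at $p$, and $e$ is parallel along $\{t=\tau\}$. So $\n^2U(e,\xi)=0$ for $\xi$ tangent to $\Si\cap\{t=\tau\}$ at $p$. Thus $w$ vanishes at $p$ together with its first and second derivatives.

Hopf's lemma in case (1) and the corner lemma in case (2), applied to $w/V_0$, give $w\equiv0$ on a component $D$ of $\Om_\tau$. Then $U=0$ on the parts of $\p D$ and $\sigma_\tau\p D$ outside $\{t=\tau\}$. It follows that $\Om\cap(\bar D\cup\sigma_\tau\bar D)$ is open and closed in $\Om$. So $\bar\Om\subset\bar D\cup\sigma_\tau\bar D$. By \eqref{away} this gives $\bar\Om\cap S=\emptyset$, a contradiction.
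\end{proof}

\appendix

\section{Symmetric solutions which are not standard}\label{app}

The following elementary examples have $\lambda=1$ and $b=0$. They show that the strict inclusion in \eqref{pol} cannot be replaced by an inclusion.

\emph{Shells.} Let $S$ be any geodesic sphere and $B$ either side of it. Let $u=u(s)$ solve $\Delta u+nKu=1$ with $u=-\ep$ and $\p_Nu=-\kappa\ep$ on $S$. As $\ep\to0$, the functions $\ep^{-1}u(\sqrt\ep\,t)$ converge in $C^2_{\rm loc}$ to $t^2/2-1$. So $u$ has a first zero $s_\ep\sim\sqrt{2\ep}$, with $u'(s_\ep)>0$. It solves \eqref{overd} in $\Om=B\cap\{s<s_\ep\}$, which is symmetric in every central hyperplane. It is not standard, since $A(N,N)\to1-1/n$ on $S$.

\emph{Tubes.} Let $n\ge3$, $M=\mathbb S^n\subset\mathbb R^{n+1}$ and $B=\{x_{n+1}>0\}$, so that $\kappa=0$. Let $r$ be the distance from $\{x_1=x_2=0\}$, and let $u=u(r)$ be the regular solution of
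\[
u''+\big(\cot r-(n-2)\tan r\big)u'+nu=1,\qquad u(0)=-\ep .
\]
Now $\ep^{-1}u(\sqrt\ep\,t)\to t^2/4-1$. So $u$ has a first zero $r_\ep\sim2\sqrt\ep$, with $u'(r_\ep)>0$. Since $u$ is even in $x_{n+1}$, it solves \eqref{overd} in the connected set $\Om=B\cap\{r<r_\ep\}$. Here $\Ga$ is smooth and nonempty. The hypersurface $\Si$ has principal curvatures $\cot r_\ep$ and $-\tan r_\ep$, so it is not umbilical. The domain is symmetric in the central hyperplane $\{x_1=0\}$ and lies within distance $r_\ep$ of it. Hence, for this support, $H_+$ in Theorem \ref{main}\,(i) cannot be replaced by any neighbourhood of $\bar H_+$.

\end{document}
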